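\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assums}[theo]{Assumptions}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\def\mG{\mathsf{G}}\def\mV{\mathsf{V}}\def\mE{\mathsf{E}}
\def\mv{\mathsf{v}}\def\mw{\mathsf{w}}\def\me{\mathsf{e}}\def\mf{\mathsf{f}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bA}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cW}{\mathcal{W}}
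\newcommand{\cH}{\mathcal{H}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}

\title[Almost global smooth solutions on networks]{Almost Global Smooth Solutions of Quasilinear Hyperbolic Systems on Networks with Dynamic Transmission Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quasilinear wave equations on compact networks whose junctions carry point masses. There is no damping, the graph may have cycles, and the equations may be genuinely nonlinear. On a clamped interval, smooth data of size $\varepsilon$ develop shocks after a time of order $\varepsilon^{-1}$. We prove that on a network, for all positive masses and almost all edge lengths, every sufficiently smooth solution of size $\varepsilon$ stays smooth and small up to time $\varepsilon^{-A}$, where $A$ is arbitrary. The proof combines functional transcendence, conservation of wave action, and the regularizing effect of dynamic vertex conditions. The result applies to a gas with a free piston and to networks of nonlinear strings or transmission lines.
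\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the lifespan of smooth nonlinear waves on networks. Let $\cG$ be a compact metric graph with vertex set $\mV$ and edge set $\mE$. On its edges we consider the equations
\begin{equation}\label{eq:edge}
\partial_t f_\me(\dot u_\me)=\partial_x g_\me(u_\me'),\qquad t\ge0,\ x\in(0,\ell_\me),\ \me\in\mE.
\end{equation}
Each of them is a hyperbolic $2\times2$ system of conservation laws for $(\dot u_\me,u'_\me)$. The edges are coupled by continuity of $u$ and by a dynamic transmission condition, namely Newton's law for a point mass at each junction.

For linear systems, Kramar Fijav\v{z}, Mugnolo and Nicaise have developed a general theory of stationary~\cite{KMN1} and dynamic~\cite{KMN2} transmission conditions. Strings joined by point masses and telegrapher's equations with capacitive junctions are among their examples, and are governed by unitary groups. Such models arise by linearizing~\eqref{eq:edge}. One would therefore like to know for how long the underlying nonlinear problem is well-posed.

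The classical answer is discouraging. On an interval with fixed ends, genuine nonlinearity turns smooth data of size $\varepsilon$ into shocks in a time of order $\varepsilon^{-1}$, see~\cite{Lax,KlaMaj}, and entropy solutions then decay~\cite{GliLax}. For dynamic boundary conditions there are local and semi-global existence theorems for smooth solutions~\cite{WLL,IguLan}, and the piston problem has been studied in the class of weak solutions~\cite{Liu}. Numerical experiments~\cite{LevYon} and the work of Temple and Young on time-periodic sound waves~\cite{TemYou} indicate that reflections may counteract the steepening of waves. However, we know of no result that takes all small smooth solutions of a genuinely nonlinear system on a lossless compact network to times $\varepsilon^{-A}$ with some $A>1$.

In this paper we reach every $A$. We fix a connected graph without loops and with at least one clamped vertex, arbitrary positive masses at the other vertices, and nonlinearities that are invariant under time reversal. We show that for almost all edge lengths, and for all $A$ and $k$, there is $s_0$ such that small compatible data satisfy
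\[
\|u(0)\|_{C^{s_0}}+\|\dot u(0)\|_{C^{s_0-1}}\le\varepsilon
\quad\Longrightarrow\quad
\|u\|_{C^k([0,\varepsilon^{-A}]\times\cG)}\le C\varepsilon .
\]
This is the content of Theorems~\ref{thm:nr} and~\ref{thm:main}. Neither the masses nor the exceptional set of lengths can be dispensed with, as an example will show.

Statements of this kind are called almost global existence theorems. They are known for semilinear dispersive equations~\cite{Bou96,Bam,BamGre}, and for quasilinear Klein--Gordon and water wave equations on the circle~\cite{Del,BerDel}. The quasilinear results use the separation of the spectrum and pseudodifferential calculus. On a network with incommensurable lengths the spectrum is not separated, the vertices obstruct that calculus, and~\eqref{eq:edge} has no dispersion of its own. Closest to our approach is the work of Bambusi, Bernier, Gr\'ebert and Imekraz~\cite{BBGI}, who treat semilinear equations on closed manifolds under very weak non-resonance conditions.

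Several of our ideas are borrowed. We compare $u$ with a quasi-periodic approximate solution, as in~\cite{Bou96}. We interpolate between an almost conserved weak norm and a polynomially growing strong norm, in the spirit of~\cite{Bou99,BBGI}. We straighten the characteristics, as is customary in quasilinear KAM theory~\cite{BBM}. Finally, we use the discovery of Hansen and Zuazua~\cite{HanZua} that a wave gains one derivative when it crosses a point mass. The new ingredients are a non-resonance theorem of all orders for networks, a polynomial bound for high norms of the quasilinear problem, and a treatment of wave action which uses Fourier analysis in time only and needs no spectral separation.

The setting is described in Section~\ref{sec:general}. In Section~\ref{sec:nr} we prove that almost every network is non-resonant, and in Section~\ref{sec:main} that non-resonance implies almost global existence. Section~\ref{sec:qual} deals with the exchange of energy between modes, and Section~\ref{sec:ex} with concrete models.

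\section{General setting}\label{sec:general}

Our standing assumptions concern the graph and the constitutive laws.

\begin{assums}\label{ass:graph}
$\mG=(\mV,\mE)$ is a finite connected graph with at least one edge and without loops; multiple edges are allowed. The set $\mV$ is the disjoint union of a set $\mV_0\neq\emptyset$ of \emph{clamped} vertices and a set $\mV_d$ of \emph{dynamic} vertices. Every edge has an endpoint in $\mV_d$, and every $\mv\in\mV_d$ has a mass $m_\mv>0$.
\end{assums}

\begin{assums}\label{ass:law}
The real functions $f_\me,g_\me$ are smooth near $0$, and the following hold.
\begin{enumerate}[(1)]
\item $f_\me(0)=g_\me(0)=0$, $f_\me'(0)>0$ and $g_\me'(0)>0$ for all $\me\in\mE$.
\item Either all $f_\me$ are odd, or all $g_\me$ are odd.
\end{enumerate}
\end{assums}

Condition (2) expresses reversibility in time. It holds if all $f_\me$, or all $g_\me$, are linear, and it leaves the other family arbitrary.

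We identify $\me$ with $[0,\ell_\me]$. We put $\iota_{\mv\me}=1$ if $\mv$ is the terminal endpoint of $\me$, $\iota_{\mv\me}=-1$ if it is the initial one, and $\iota_{\mv\me}=0$ otherwise. The transmission conditions are
\begin{equation}\label{eq:vertex}
u(t)\in C(\cG),\qquad u|_{\mV_0}=0,\qquad
m_\mv\ddot u(\mv)=-\sum_{\me\in\mE}\iota_{\mv\me}\,g_\me(u_\me'(\mv)),\quad \mv\in\mV_d .
\end{equation}
Rescaling $x$ on each edge multiplies the lengths by fixed constants, and allows us to assume that $f_\me'(0)=g_\me'(0)=:Y_\me$. All $C^k$ and $H^k$ norms on $\cG$ or on $J\times\cG$, where $J$ is a time interval, are taken edgewise.

As in~\cite{KMN2}, we work in a Hilbert space that contains the vertex values,
\[
\bH:=\bigoplus_{\me\in\mE}L^2(0,\ell_\me;Y_\me\,dx)\oplus\ell^2(\mV_d;m).
\]
Its inner product and norm are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and a continuous function $u$ is identified with $(u,u|_{\mV_d})$. Let $D(\bA)$ consist of the continuous, edgewise $H^2$ functions that vanish on $\mV_0$. For $u(t)\in D(\bA)$, problem~\eqref{eq:edge},~\eqref{eq:vertex} reads $\cP(u)=0$, where
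\[
\cP(u):=\Big(Y_\me^{-1}\big(\partial_tf_\me(\dot u_\me)-\partial_xg_\me(u_\me')\big),\ \
\ddot u(\mv)+m_\mv^{-1}\sum_\me\iota_{\mv\me}g_\me(u'_\me(\mv))\Big)\in\bH .
\]
The linear part of $\cP$ is $\Box:=\partial_t^2+\bA$, where $\bA$ is the self-adjoint operator with domain $D(\bA)$ and quadratic form $\sum_\me Y_\me\int|u_\me'|^2$. It is positive definite and has compact resolvent. We write $\omega_1^2\le\omega_2^2\le\dots$ for its eigenvalues and $(\varphi_n)$ for a real orthonormal basis of eigenfunctions. Then $\omega_n$ is comparable to $n$, and $\|\varphi_n\|_{C^k}\le C_kn^k$. The energy norm is
\[
\cE(u):=\|\dot u\|+\|\bA^{1/2}u\|.
\]

On a fixed edge we introduce the slowness, the characteristic fields and the Riemann invariants
\begin{equation}\label{eq:riemann}
\beta:=\sqrt{\frac{f'(\dot u)}{g'(u')}},\qquad X_\pm:=\beta\partial_t\pm\partial_x,\qquad
R_\pm:=\int_0^{\dot u}\sqrt{f'}\mp\int_0^{u'}\sqrt{g'} .
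\end{equation}
Then~\eqref{eq:edge} becomes $X_\pm R_\pm=0$, and $\beta$ is a smooth function of $(R_+,R_-)$.

Data $(u_0,u_1)\in C^k\times C^{k-1}$ are called \emph{admissible of class $C^k$} if the derivatives $\partial_t^ju(0)$, $j\le k$, computed from~\eqref{eq:edge}, satisfy~\eqref{eq:vertex} and its time derivatives. For instance, data supported in the interior of the edges are admissible.

We use the classical local theory in the following form. Let $k\ge2$ and $T_0>0$. Admissible data of class $C^k$ with sufficiently small norm $\varepsilon$ give rise to a unique solution on $[0,T_0]$, whose $C^k$ norm is $O(\varepsilon)$. The solution can be continued, and remains of class $C^k$, as long as its $C^2$ norm stays below a fixed small constant. Indeed, \eqref{eq:vertex} prescribes each Riemann invariant leaving a vertex $\mv$ in terms of the arriving one and of $\dot u(\mv)$, and $\dot u(\mv)$ solves an ordinary differential equation. Hence the usual iteration along characteristics applies, see~\cite{LiYu,WLL}.

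\section{Non-resonance of networks with dynamic vertex conditions}\label{sec:nr}

We need to keep combinations of eigenfrequencies away from zero, and also from the frequencies of a round trip along an edge.

\begin{defi}
The network is \emph{non-resonant} if for every $r\in\N$ there are $\gamma,\alpha>0$ such that
\begin{equation}\label{eq:nr}
\dist\Big(\sum_{n=1}^Nj_n\omega_n,\ \frac{\pi}{\ell_\me}\Z\Big)\ge\gamma N^{-\alpha}
\end{equation}
for all $N\in\N$, all $\me\in\mE$, and all $j\in\Z^N$ with $0<\sum|j_n|\le r$.
\end{defi}

Throughout this section the graph and the numbers $m_\mv,Y_\me$ are fixed. As in~\cite{KurSar}, arithmetic properties of the spectrum will be read off from a secular polynomial. For $\theta\in\C^\mE$ let $z_\me:=e^{\ii\theta_\me}$, and let $\mathsf M(\theta)$ be the symmetric $\mV_d\times\mV_d$ matrix of the quadratic form
\[
\sum_{\me=\mv\mw\in\mE}Y_\me\Big((x_\mv^2+x_\mw^2)\cot\theta_\me-\frac{2x_\mv x_\mw}{\sin\theta_\me}\Big),\qquad x|_{\mV_0}=0 .
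\]
Differentiating shows that, for real $\theta$, the matrix $\mathsf M$ is nonincreasing in each $\theta_\me$ between its poles. With $\mathsf m:=\diag(m_\mv)$ we set
\[
D(\nu,z):=\det(\nu\mathsf m-\mathsf M)\prod_{\me}\sin\theta_\me,\qquad
\Delta:=\partial_\nu D\,\prod_\me\sin\theta_\me,\qquad
\varrho_\me:=Y_\me\sum_{\mv\in\mV_d}\frac{|\iota_{\mv\me}|}{m_\mv}>0 .
\]
If we insert $u_\me=u_\me(0)\cos\nu x+b_\me\sin\nu x$ into $\bA u=\nu^2u$ and write $\theta=\nu\ell$, we obtain a square linear system for the vertex values and the $b_\me$. Eliminating the $b_\me$ gives $(\nu\mathsf m-\mathsf M)u|_{\mV_d}=0$, and shows that the determinant of the system is $\pm D$. Hence $D\in\C[\nu,z^{\pm1}]$, and
\[
D(\omega_n,e^{\ii\omega_n\ell})=0\qquad\text{for all }n .
\]

\begin{lemma}\label{lem:D}
The following assertions hold.
\begin{enumerate}[(1)]
\item Let $\theta_\me\to\theta_0\in\pi\Z$, while the other $\theta_\mf$ tend to points outside $\pi\Z$. Then exactly one root $\nu$ of $D$, counted with multiplicity, is unbounded, and it satisfies $(\theta_\me-\theta_0)\nu\to\varrho_\me$.
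\item No root $\nu$ of $D$, regarded as an algebraic function of $z$, is integral over $\C[z^{\pm1}]$.
\item $D$ and $\Delta$ are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The matrix $\mathsf m^{-1}\mathsf M$ has a simple pole at $\theta_\me=\theta_0$, whose residue has rank one and trace $\varrho_\me$. Thus $(\theta_\me-\theta_0)\det(\nu-\mathsf m^{-1}\mathsf M)$ converges to a polynomial in $\nu$ of degree $|\mV_d|-1$, with leading coefficient $-\varrho_\me$. So all roots but one stay bounded, and the last one is determined by the trace. We also see that $z_\me\pm1$ does not divide $D$.

(2) Otherwise the monic minimal polynomial of $\nu$ has Laurent polynomials as coefficients. Its roots are eigenvalues of $\mathsf m^{-1}\mathsf M$. This matrix stays bounded when one $z_\me$ tends to $0$ or $\infty$ and the other variables are fixed and different from $\pm1$. Hence the coefficients are constant, and so is $\nu$. Taking $\theta$ real shows that $\nu$ is real. But $\mathsf M\to-\ii\diag(\sum_\me|\iota_{\mv\me}|Y_\me)$ as $z\to0$, so the limit of $\mathsf m^{-1}\mathsf M$ has no real eigenvalue. This is a contradiction.

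(3) The leading coefficient of $D$ in $\nu$ is a constant times $\prod\sin\theta_\me$, and this product is coprime to $D$. So every irreducible factor of $D$ depends on $\nu$. By (2), every such factor has a root that is unbounded near generic points of some hypersurface $z_\me=\pm1$. By (1), the factor is simple. Hence $D$ is also coprime to $\partial_\nu D$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is $\alpha_0>0$ such that for almost every $\ell\in(0,\infty)^\mE$ there is $\gamma>0$ with
\begin{equation}\label{eq:gap}
\min\Big\{|\Delta(\omega_n,e^{\ii\omega_n\ell})|,\ \Big|\frac{d}{d\omega}D(\omega,e^{\ii\omega\ell})\Big|_{\omega=\omega_n},\ \omega_{n+1}-\omega_n\Big\}\ge\gamma n^{-\alpha_0}
\quad\text{for all }n .
\end{equation}
\end{lemma}

\begin{proof}
Let $E:=|\mE|$. We restrict $\ell$ to a compact box in $(0,\infty)^\mE$, on which $\omega_1\ge\nu_0>0$. By Lemma~\ref{lem:D}.(3), the complex variety $\{D=\Delta=0\}$ has dimension at most $E-1$. Its intersection $Z$ with the totally real manifold $\R\times\mathbb T^E$ is therefore a real algebraic set of dimension at most $E-1$. Consequently, for $J\in\N$ and small $\eta$, the part of $Z$ with $|\nu|\le J+1$ is covered by $O((J/\eta)^{E-1})$ balls of radius $\eta$, see~\cite[Chap.~5]{YomCom}.

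Suppose that $(\omega,e^{\ii\omega\ell})$ is within $\eta$ of $Z$ for some $\omega\in[\nu_0,J]$. Then $e^{\ii\nu\ell}=z+O(\eta)$ for the center $(\nu,z)$ of one of these balls, and $\nu\ge\nu_0/2$. For each center this restricts $\ell$ to a set of measure $O(\eta^E)$. The total measure is $O(J^{E-1}\eta)$. We take $\eta=\gamma'J^{-E-1}$, sum over $J$, and let $\gamma'\to0$. It follows that for almost every $\ell$ the distance from $(\omega_n,e^{\ii\omega_n\ell})$ to $Z$ is at least a constant times $n^{-E-1}$.

By the inequality of H\"ormander and \L ojasiewicz~\cite{Hor}, there are $c,b>0$ such that
\[
|D|+|\Delta|\ge c\,(1+|\nu|)^{-b}\min\{1,\dist(\cdot,Z)\}^{b}\qquad\text{on }\R\times\mathbb T^E .
\]
This gives the bound for $\Delta$. In particular, $\sin\omega_n\ell_\me\ne0$ for all $\me$, and $|\partial_\nu D|$ is bounded below by a power of $n$. Thus $\omega_n$ is the value at $\theta=\omega_n\ell$ of a simple eigenvalue $\nu(\theta)$ of $\mathsf m^{-1}\mathsf M(\theta)$, and $\omega_n^2$ is a simple eigenvalue of $\bA$. At $\omega_n$ we have
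\[
\frac{d}{d\omega}D(\omega,e^{\ii\omega\ell})=(1-\ell\cdot\nabla\nu)\,\partial_\nu D,
\]
and $\ell\cdot\nabla\nu\le0$ by monotonicity of $\mathsf M$. This gives the second bound. The third follows by Taylor's formula, since the second derivative of $D(\omega,e^{\ii\omega\ell})$ grows at most polynomially.
\end{proof}

We are going to vary the lengths along a ray $\ell=h\tau$, where
\begin{equation}\label{eq:tau}
\text{the $\tau_\me$ are linearly independent over $\Q$},\qquad
\frac{\varrho_\me\tau_\me}{\varrho_\mf\tau_\mf}\notin\Q\quad\text{for }\me\ne\mf .
\end{equation}
The numbers $\kappa=h\omega_n$ then solve $D(\kappa/h,e^{\ii\kappa\tau})=0$. To exclude linear relations between them we use the theorem of Ax~\cite{Ax}: \emph{if $y_1,\dots,y_d$ are germs of holomorphic functions of one variable, linearly independent over $\Q$ modulo constants, then $\C(y_1,\dots,y_d,e^{y_1},\dots,e^{y_d})$ has transcendence degree at least $d+1$ over $\C$.} The arbitrary constants $c_{i\me}$ in the next lemma will make our estimates uniform in the frequency.

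\begin{lemma}\label{lem:ax}
Assume~\eqref{eq:tau}. Let $\kappa_1,\dots,\kappa_r$ be nonconstant holomorphic functions of $h$ near a point $h_0\ne0$, with $\kappa_i\not\equiv\pm\kappa_{i'}$ for $i\ne i'$. Suppose that
\[
D(\kappa_i/h,z_i)\equiv0,\qquad\text{where } z_{i\me}=c_{i\me}e^{\ii\tau_\me\kappa_i},\quad c_{i\me}\in\C\setminus\{0\}.
\]
Then no nontrivial linear combination of the $\kappa_i$ is constant.
\end{lemma}

\begin{proof}
Let $d$ be the dimension of the $\Q$-span of the functions $\tau_\me\kappa_i$ modulo constants. The curve $(z_{i\me})$ lies in a coset $\mathsf T$ of a connected algebraic torus of dimension $d$. For fixed $i$, the coordinates $z_{i\me}$, $\me\in\mE$, are multiplicatively independent characters on $\mathsf T$, by~\eqref{eq:tau}. The functions $\nu_i:=\kappa_i/h$ are algebraic over $\C(z_i)$. So all $\kappa_i$ are algebraic over $\mathbb K(h)$, where $\mathbb K:=\C(z_1,\dots,z_r)$.

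By Ax's theorem, $\mathbb K(h)$ has transcendence degree at least $d+1$. Hence $\mathbb K$ is the function field of $\mathsf T$, and $h$ is transcendental over $\mathbb K$. Since $\sum\lambda_i\kappa_i=h\sum\lambda_i\nu_i$ for $\lambda_i\in\C$, we conclude that
\begin{equation}\label{eq:zero}
\text{a constant linear combination of the $\kappa_i$ is zero.}
\end{equation}

Suppose now that $\sum j_i\nu_i=0$ with $j_1\neq0$. Let $\widetilde{\mathsf T}$ be the normalization of $\mathsf T$ in $\mathbb K(\nu_1,\dots,\nu_r)$. We claim that $\nu_1$ has a pole along some prime divisor $\mathsf D$ of $\widetilde{\mathsf T}$. Otherwise $\nu_1$ is integral over $\C[\mathsf T]$. The coefficients of its minimal polynomial over $\mathbb K$ are then Laurent polynomials on $\mathsf T$ that are algebraic over $\C(z_1)$. They involve only characters having a power that is a monomial in $z_1$, so they are integral over $\C[z_1^{\pm1}]$. Then so is $\nu_1$, against Lemma~\ref{lem:D}.(2).

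Because of the relation, another of the functions, say $\nu_2$, also has a pole along $\mathsf D$. Therefore $z_{1\me}=\pm1$ and $z_{2\mf}=\pm1$ on $\mathsf D$ for some edges $\me,\mf$. The image of $\mathsf D$ is a hypersurface of $\mathsf T$, and two independent characters cannot both be constant on it. So $\me$ and $\mf$ are unique, and $z_{1\me},z_{2\mf}$ are dependent. The latter means that $\tau_\mf\kappa_2-q\tau_\me\kappa_1$ is constant for some $q\in\Q\setminus\{0\}$. By~\eqref{eq:zero},
\[
\tau_\mf\nu_2=q\,\tau_\me\nu_1 .
\]
Near a generic point of $\mathsf D$ we can write $z_{1\me}=\pm e^{\ii\vartheta}$ and $z_{2\mf}=\pm e^{\ii q\vartheta}$, where $\vartheta$ vanishes on $\mathsf D$. By Lemma~\ref{lem:D}.(1), $\vartheta\nu_1\to\varrho_\me$ and $q\vartheta\nu_2\to\varrho_\mf$ as we approach $\mathsf D$. Hence $\varrho_\mf\tau_\mf=q^2\varrho_\me\tau_\me$. Now~\eqref{eq:tau} forces $\me=\mf$ and $q=\pm1$. Thus $\kappa_2=\pm\kappa_1$, which was excluded.
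\end{proof}

\begin{theo}\label{thm:nr}
Under Assumptions~\ref{ass:graph} and~\ref{ass:law}, the network is non-resonant for almost every $\ell\in(0,\infty)^\mE$.
\end{theo}

\begin{proof}
By Fubini's theorem, it suffices to fix $\tau$ such that~\eqref{eq:tau} holds and Lemma~\ref{lem:gap} applies to $\ell=h\tau$ for almost all $h\in[1,2]$, and to prove non-resonance for almost all such $h$. We may also fix $\gamma$ and work in the set $H_\gamma$ of those $h\in[1,2]$ for which~\eqref{eq:gap} holds. Finally, we fix nonzero integers $j_1,\dots,j_r$.

Regard $h,\kappa_i,z_{i\me}$ as independent variables, and put
\[
\partial_i:=\partial_{\kappa_i}+\ii\sum_\me\tau_\me z_{i\me}\partial_{z_{i\me}},\qquad
D_i:=D(\kappa_i/h,z_i),\qquad \phi:=\sum_i j_i\kappa_i,
\]
\[
\Pi:=\prod_i\kappa_i\,\Delta(\kappa_i/h,z_i)\,\partial_iD_i\ \prod_{i<i'}(\kappa_i^2-\kappa_{i'}^2),\qquad
\mathfrak d:=\partial_h-\sum_i\frac{\partial_hD_i}{\partial_iD_i}\,\partial_i .
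\]
The vector field $\mathfrak d$ acts on the ring $\mathcal R:=\C[h^{\pm1},\kappa,z^{\pm1},\Pi^{-1}]$ and annihilates all $D_i$. Along its integral curves in $\{\Pi\neq0\}$ the $\kappa_i$ are nonconstant, since $\partial_hD_i=-\kappa_ih^{-2}\partial_\nu D\ne0$.

The functions $D_1,\dots,D_r$ and $\mathfrak d^p\phi$, $p\ge1$, have no common zero in $\{\Pi\ne0\}$. Indeed, $\phi$ would be constant on the integral curve through such a point, contradicting Lemma~\ref{lem:ax}. By Hilbert's Nullstellensatz there are $P\in\N$ and $A_i,B_p\in\mathcal R$ with
\begin{equation}\label{eq:null}
1=\sum_{i=1}^rA_iD_i+\sum_{p=1}^PB_p\,\mathfrak d^p\phi .
\end{equation}

Let $N\ge2$, let $n_1,\dots,n_r\le N$ be distinct, and substitute $\kappa_i=h\omega_{n_i}(h)$ and $z_i=e^{\ii\kappa_i\tau}$. In what follows, $C$ denotes exponents that do not depend on $N$ or on the $n_i$. At a point of $H_\gamma$ we have $|\Pi|\ge N^{-C}$ by~\eqref{eq:gap}. So each of the finitely many elements of $\mathcal R$ under consideration is at most $N^C$ in modulus. As long as $\Pi\ne0$, our curve is an integral curve of $\mathfrak d$, by the implicit function theorem and the continuity of the eigenvalues. Hence these bounds persist on an interval of radius $N^{-C}$ around the point.

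By~\eqref{eq:null} and the upper bounds for $\mathfrak d^2\phi,\dots,\mathfrak d^{P+1}\phi$, we can therefore cover $H_\gamma$ by at most $N^C$ intervals, on each of which $|d^p\phi/dh^p|\ge N^{-C}$ for some fixed $p\in\{1,\dots,P\}$. If a real function on an interval satisfies $|\phi^{(p)}|\ge b$, then $\{|\phi-y|<\eta\}$ has measure at most $C_p(\eta/b)^{1/p}$ for every $y$, see~\cite{CCW}. There are at most $N^r$ choices of the $n_i$, and $O(N)$ relevant values $y\in\bigcup_\me(\pi/\tau_\me)\Z$. Thus, if $\alpha$ is large enough, the set of $h\in H_\gamma$ for which $|\phi-y|<N^{-\alpha}$ for one of these choices has measure $O(N^{-2})$.

By the Borel--Cantelli lemma, almost every $h\in H_\gamma$ avoids these sets for all large $N$. After division by $h$ this is~\eqref{eq:nr} for the given $j_i$ and large $N$. Small $N$ are covered by decreasing the constant. Each order in~\eqref{eq:nr} involves only finitely many tuples $(j_i)$, so the proof is complete.
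\end{proof}

\section{Almost global well-posedness}\label{sec:main}

In this section the network is non-resonant. We fix integers $k\ge2$ and $A\ge1$, and for small $\varepsilon>0$ we set
\begin{equation}\label{eq:param}
T:=\varepsilon^{-A},\qquad s:=k+40,\qquad \delta:=T^{-4s^2},\qquad r:=8s^2A+1,
\end{equation}
so that $\varepsilon^{r-1}=\delta^2$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the network, the constitutive laws, $k$ and $A$.

We begin with a formal construction involving the first $N$ modes. For $\xi\in\C^N$ let $I_n:=|\xi_n|^2$. Given real polynomials $\Omega_n(I)$, we denote by
\[
\mathcal D:=\sum_{n\le N}\ii\,\Omega_n(I)\big(\xi_n\partial_{\xi_n}-\bar\xi_n\partial_{\bar\xi_n}\big)
\]
the derivative along the flow $\xi_n(t)=e^{\ii\Omega_n(I)t}\xi_n$. We put $\varsigma:=1$ if all $f_\me$ are odd, and $\varsigma:=\ii$ otherwise.

\begin{lemma}\label{lem:formal}
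For every $N$ there are real-valued polynomials in $(\xi,\bar\xi)$ of degree at most $r$,
\[
\Omega_n(I)=\omega_n+O(I),\qquad
\Phi(\xi)=\sum_{n\le N}2\Re(\varsigma\xi_n)\varphi_n+O(|\xi|^2)\in D(\bA),
\]
and on each edge real-valued polynomials $S_\pm(\xi;x)$ and $\vartheta(I)$ of degree at most $r$ that vanish at $\xi=0$, with the following properties.
\begin{enumerate}[(1)]
\item If $\partial_t$ is replaced by $\mathcal D$ and $\beta$ is computed from $\Phi$, then the Taylor expansions of
\[
\cP(\Phi)\qquad\text{and}\qquad \beta(1+\mathcal DS_\pm)\pm\partial_xS_\pm-1-\vartheta
\]
at $\xi=0$ contain no terms of degree at most $r$.
\item $S_+=S_-$ at both endpoints of each edge.
\item All coefficients are $O(N^\alpha)$ in $C^{s+2}$, where $\alpha$ does not depend on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on the degree. Consider a monomial $\xi^\mu\bar\xi^\nu$ of degree at least two, and let $\lambda:=(\mu-\nu)\cdot\omega$. Its coefficient in $\cP(\Phi)$ is
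\[
(\bA-\lambda^2)\Phi_{\mu\nu}+Q_{\mu\nu},
\]
where $Q_{\mu\nu}\in\bH$ is edgewise smooth and is determined by the previous steps. There is one exception. If $\mu-\nu$ is the $n$-th unit vector, there is the additional term $-2\varsigma\omega_n\Omega_{n\nu}\varphi_n$, where $\Omega_{n\nu}$ is the coefficient of $I^\nu$ in $\Omega_n$. The conjugate monomial carries the conjugate term.

Outside the exceptional case, \eqref{eq:nr} gives $|\lambda^2-\omega_m^2|\gtrsim N^{-\alpha}$ for all $m$; observe that only $m\lesssim N$ matter. So we can solve for $\Phi_{\mu\nu}$. In the exceptional case the same bound holds for $m\ne n$. We then choose $\Omega_{n\nu}$ so as to cancel the component of $Q_{\mu\nu}$ along $\varphi_n$, and take $\Phi_{\mu\nu}\perp\varphi_n$.

We have to check that $\Omega_{n\nu}$ is real. Assume that the earlier coefficients of $\Phi$ are $\varsigma$ times real functions and that those of $\Omega$ are real. The operator $\mathcal D$ exchanges real and imaginary coefficients. Composition with an odd function preserves both classes, and composition with any real function preserves the real class. By Assumptions~\ref{ass:law}.(2), $Q_{\mu\nu}$ is therefore $\varsigma$ times a real vector. Hence $\Omega_{n\nu}$ and $\Phi_{\mu\nu}/\varsigma$ are real. Also $\Phi_{\nu\mu}=\overline{\Phi_{\mu\nu}}$ by uniqueness, so $\Phi$ is real-valued.

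The coefficients $\sigma_\pm(x)$ of $\xi^\mu\bar\xi^\nu$ in $S_\pm$, now in all degrees from one on, have to solve
\[
\ii\lambda\sigma_\pm\pm\sigma_\pm'=q_\pm+\vartheta_{\mu\nu},\qquad \sigma_+=\sigma_-\ \text{ at }x=0,\ell_\me .
\]
Here $q_\pm$ are known from the previous steps, and the constant $\vartheta_{\mu\nu}$ is present only if $\mu=\nu$. If $\mu\ne\nu$, this problem has a unique solution. Computing it requires a division by $\sin\lambda\ell_\me$, which is controlled by~\eqref{eq:nr}. If $\mu=\nu$, we choose $\vartheta_{\mu\mu}$ such that $\int(q_++q_-+2\vartheta_{\mu\mu})\,dx=0$, and let $\sigma_\pm(0)=0$.

Each step costs a fixed power of $N$, and derivatives in $x$ are estimated from the differential equations. This proves (3).
\end{proof}

We now define the approximate solution and the weights
\[
U(t;\xi):=\Phi(\xi(t)),\qquad \varpi_\pm:=1+(\mathcal DS_\pm)(\xi(t)).
\]
Let $U^{(1)}$ be the contribution of the linear part of $\Phi$ to $U$. The linearization of $\cP$ at $U$ is
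\[
L=\partial_t\rho(t)\partial_t+\bA(t).
\]
Here $\rho(t)$ is multiplication by $f_\me'(\dot U)/Y_\me$ on the edges and by $1$ on $\mV_d$, and $\bA(t)$ is the self-adjoint operator with quadratic form $\sum_\me\int g_\me'(U')|v'|^2$. Its domain is $D(\bA)$ for all $t$. For $\zeta\in\C^N$ we set
\[
V(t):=\frac{d}{d\eta}\Big|_{\eta=0}U(t;\xi+\eta\zeta),\qquad
V_0(t):=\sum_{n\le N}2\Re(\varsigma\zeta_ne^{\ii\omega_nt})\varphi_n .
\]
We also fix $T_0\ge10$ and a real $\chi_0\in C_c^\infty(0,T_0)$ with $\int\chi_0=1$ and $|\int\chi_0(t)e^{-2\ii\omega t}dt|\le\frac12$ for all $\omega\ge\omega_1$. Such a function is obtained by dilation.

Let $|\xi|_M:=\sum n^M|\xi_n|$. Applying $\partial_t^j$ to a monomial in $\xi(t),\bar\xi(t)$ multiplies it by $O(n^j)$, where $n$ is the largest index occurring in it. Hence $M$ time derivatives are absorbed by a single factor $|\xi|_M$, or $|\zeta|_M$ in the case of $V$. The powers $N^\alpha$ that are lost in the estimates below thus depend on $r$ and $s$, but \emph{not on $M$}. We may therefore choose first $a>0$ and then $M\ge s+1$ so that
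\begin{equation}\label{eq:NM}
N:=\lfloor\varepsilon^{-a}\rfloor\quad\text{satisfies}\quad N^{\alpha+1}\le\varepsilon^{-1/4}\ \text{ for all these $\alpha$},\qquad N^{2-M}\lesssim\varepsilon^r .
\end{equation}
For $|\xi|_M\lesssim\varepsilon$, Lemma~\ref{lem:formal} and Taylor's formula now give, for all $t\in\R$,
\begin{equation}\label{eq:U}
\begin{gathered}
\|U\|_{C^s(\R\times\cG)}\lesssim\varepsilon,\qquad \|U-U^{(1)}\|_{C^s(\R\times\cG)}\lesssim\varepsilon^{7/4},\\
\max_{j\le M+4}\|\partial_t^jU(t)\|_{C^2}\lesssim1,\qquad \|\cP(U)(t)\|\lesssim\varepsilon^r,
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{eq:V}
\begin{gathered}
\cE(V)(t)\lesssim(1+|t|)|\zeta|_M,\qquad \|LV(t)\|\lesssim(1+|t|)\delta^2|\zeta|_M,\\
\|V-V_0\|_{H^M(0,T_0;\bH)}\lesssim N^{-1}\varepsilon^{3/4}|\zeta|_M .
\end{gathered}
\end{equation}
The factor $1+|t|$ comes from differentiating the frequencies, and $LV$ is the derivative of $\cP(U)$ in the direction $\zeta$. Finally, we differentiate the second expression in Lemma~\ref{lem:formal}.(1) in time. With $\beta$ and $X_\pm$ computed from $U$, this yields
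\begin{equation}\label{eq:weight}
X_\pm\varpi_\pm+\dot\beta\varpi_\pm=O(\varepsilon^r),\qquad \|\varpi_\pm-1\|_{C^1}\lesssim\varepsilon^{3/4},\qquad \varpi_+=\varpi_-\ \text{ at }x=0,\ell_\me .
\end{equation}

To adapt $\xi$ to a given solution we use the functionals
\[
\Gamma_nw:=\int\chi_0(t)e^{-\ii\omega_nt}\langle w(t),\varphi_n\rangle\,dt,\qquad \Gamma w:=(\Gamma_nw)_{n\le N}.
\]
Let $\|w\|_{[j]}$ be the norm of $H^j(0,T_0;\bH)$. Integration by parts and the inequalities of Bessel and Cauchy--Schwarz give
\begin{equation}\label{eq:bessel}
\sum_{n\ge1}n^{2j}|\Gamma_nw|^2\lesssim\|w\|_{[j]}^2,\qquad
|\Gamma w|_M\lesssim\min\big\{\|w\|_{[M+1]},\ N\|w\|_{[M]}\big\}.
\end{equation}
Only regularity in time enters here. This is important, because solutions of the nonlinear problem need not lie in the domains of higher powers of $\bA$.

\begin{lemma}\label{lem:sample}
Let $w\in H^M(0,T_0;\bH)\cap L^2(0,T_0;D(\bA))$ be real, with $\Gamma w=0$ and $\|w\|_{[M]}\lesssim1$. If
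\[
\|\Box w\|_{[0]}\lesssim\varepsilon\big(\|w\|_{[2]}+\|\bA w\|_{[0]}\big)+\delta^2,
\]
then $\cE(w)\lesssim\delta^2$ on $[0,T_0]$.
\end{lemma}

\begin{proof}
By Duhamel's formula, $w=w_0+w_1$, where $w_0=\sum2\Re(c_ne^{\ii\omega_nt})\varphi_n$ and $\cE(w_1)\lesssim\|\Box w\|_{[0]}$. Our choice of $\chi_0$ ensures that $|c_n|\le2|\Gamma_nw_0|$. Using~\eqref{eq:bessel} we obtain
\[
\sup_{[0,T_0]}\cE(w)\lesssim\|\Box w\|_{[0]}+\Big(\sum_{n>N}n^2|\Gamma_nw|^2\Big)^{1/2}\lesssim\|\Box w\|_{[0]}+N^{1-M}.
\]
Moreover $\|\bA w\|_{[0]}\le\|w\|_{[2]}+\|\Box w\|_{[0]}$, and $\|w\|_{[2]}\lesssim N\|w\|_{[1]}+N^{2-M}$ by interpolation. Hence $\|\Box w\|_{[0]}\lesssim\varepsilon N\sup\cE(w)+\delta^2$. Since $\varepsilon N\to0$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:fit}
The following assertions hold for small $\varepsilon$.
\begin{enumerate}[(1)]
\item If $\cP(u)=0$ on $[0,T_0]$ and $\|u\|_{C^{M+1}}\lesssim\varepsilon$, then there is $\xi$ with $|\xi|_M\lesssim\varepsilon$ such that $\cE(u-U(\cdot;\xi))\lesssim\delta^2$ on $[0,T_0]$.
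\item Let $|\xi|_M\lesssim\varepsilon$ and $t_1\in\R$. Let $v$ be a real solution of $Lv=0$ whose norm in $H^{M+1}(t_1,t_1+T_0;\bH)$ is $O(1)$. Then there is a function $V$ on $\R$, with values in $D(\bA)$, such that
\[
\cE(v-V)(t_1)\lesssim\delta^2,\qquad \cE(V)(t)+\delta^{-2}\|LV(t)\|\lesssim1+|t-t_1| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\xi\mapsto\Gamma U(\cdot;\xi)$ vanishes at $0$, and its differential is $\zeta\mapsto\Gamma V$. In the norm $|\cdot|_M$, the real-linear map $\zeta\mapsto\Gamma V_0$ has an inverse of norm at most $2$. By~\eqref{eq:V} and~\eqref{eq:bessel}, the differential differs from this map by $O(\varepsilon^{3/4})$ on balls of radius $O(\varepsilon)$.

(1) Since $|\Gamma u|_M\lesssim\varepsilon$, the contraction principle yields $\xi$ with $|\xi|_M\lesssim\varepsilon$ and $\Gamma U=\Gamma u$. Both $u$ and $U$ are $O(\varepsilon)$ in $C^2$, and $\cP(u)-\cP(U)=O(\varepsilon^r)$. So Lemma~\ref{lem:sample} applies to $w=u-U$.

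(2) Replacing $\xi$ by $\xi(t_1)$, which has the same norm, we may assume that $t_1=0$. Choose $\zeta$ with $\Gamma V=\Gamma v$; then $|\zeta|_M\lesssim1$. The coefficients of $L-\Box$ are $O(\varepsilon)$. Hence the claim follows from~\eqref{eq:V} and Lemma~\ref{lem:sample}, applied to $w=v-V$.
\end{proof}

In the next two propositions, $u$ is a solution of class $C^{M+1}$ on $[0,t_*]$, where $T_0\le t_*\le T$, which satisfies the hypothesis of Lemma~\ref{lem:fit}.(1). We let $U$ be the approximate solution found there, put $\psi:=u-U$, and assume that
\begin{equation}\label{eq:boot}
\|\psi\|_{C^2([0,t_*]\times\cG)}\le\delta,\qquad \|\psi\|_{C^{s-3}([0,t_*]\times\cG)}\le\varepsilon .
\end{equation}
The usual energy estimate allows high norms of $u$ to grow like $e^{C\varepsilon t}$. The dynamic vertex conditions improve this to a polynomial bound.

\begin{prop}\label{prop:high}
Under~\eqref{eq:boot} we have
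\[
K:=\sup_{0\le t\le t_*}\sum_{i+j\le s}\|\partial_t^i\partial_x^ju(t)\|_{L^2(\cG)}\lesssim T^{2s}.
\]
\end{prop}

\begin{proof}
We use~\eqref{eq:riemann} for the exact solution $u$, and write $\beta_\pm:=\partial\beta/\partial R_\pm$. The derivatives of $R_\pm$ up to order $s-4$ are bounded. In a product of derivatives of $R_\pm$ of total order at most $s$, all factors but one are therefore bounded. Put
\[
y_\pm:=\partial_t^{s-1}R_\pm,\qquad \Lambda:=\max_{j\le s-2}\ \max_\pm\|\partial_t^jR_\pm\|_{L^\infty([0,t_*]\times\cG)},
\]
and let $\cO$ denote any term that is $O(\Lambda)$ pointwise.

Differentiating $X_+R_+=0$ in time $s-1$ times, we find
\[
X_+y_++\big((s-1)\dot\beta+\beta_+\dot R_+\big)y_++\beta_-\dot R_+\,y_-=\cO .
\]
Since $X_+=2\beta\partial_t-X_-$, we have $X_+R_-=2\beta\dot R_-$. Hence
\[
\beta_+\dot R_+=\dot\beta-\tfrac12X_+\log\beta,\qquad X_+\partial_t^{s-2}R_-=2\beta y_-+\cO .
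\]
The same identities hold with the signs exchanged. It follows that
\[
w_\pm:=\beta^{-1/2}\Big(y_\pm+\frac{\beta_\mp\dot R_\pm}{2\beta}\,\partial_t^{s-2}R_\mp\Big)
\qquad\text{satisfy}\qquad X_\pm w_\pm+s\dot\beta w_\pm=\cO .
\]
By~\eqref{eq:boot}, the first relation in~\eqref{eq:weight} holds for the exact $\beta$, with an error $O(\delta)=O(T^{-1})$. Therefore $G_\pm:=w_\pm^2\varpi_\pm^{1-2s}$ obey
\begin{equation}\label{eq:G}
\partial_t(\beta G_\pm)\pm\partial_xG_\pm=X_\pm G_\pm+\dot\beta G_\pm=O\big(T^{-1}w_\pm^2+\Lambda|w_\pm|\big).
\end{equation}

At an endpoint of an edge the two weights agree, so the net flux is
\[
G_+-G_-=\varpi_+^{1-2s}(w_++w_-)(w_+-w_-).
\]
By~\eqref{eq:riemann}, $y_++y_-=2\sqrt{f'(\dot u)}\,\partial_t^su+\cO$. At a clamped vertex $\partial_t^su=0$. At a dynamic vertex, \eqref{eq:vertex} gives
\begin{equation}\label{eq:gain}
m_\mv\partial_t^su(\mv)=-\sum_\me\iota_{\mv\me}\partial_t^{s-2}g_\me(u_\me'(\mv))=\cO .
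\end{equation}
Thus $w_++w_-=\cO$ at every endpoint.

Let $E(t):=\sum_\me\int\beta(G_++G_-)\,dx$ and $\bar E:=\sup_{[0,t_*]}E$. Let $B(t)$ be the sum of $w_+^2+w_-^2$ over all endpoints of all edges. Integrating~\eqref{eq:G} in $x$, we obtain
\[
\dot E\lesssim T^{-1}E+\Lambda\big(E^{1/2}+B^{1/2}\big).
\]
Multiplying~\eqref{eq:G} by $\pm(2x/\ell_\me-1)$ and integrating in $x$ and $t$, we also obtain
\[
\int_0^{t_*}B\,dt\lesssim T(\bar E+\Lambda^2).
\]
As $t_*\le T$, Gronwall's lemma gives $\bar E\lesssim E(0)+T\Lambda(\bar E^{1/2}+\Lambda)$. Hence $\bar E\lesssim1+T^2\Lambda^2$.

The equations $\partial_xR_\pm=\mp\beta\dot R_\pm$ allow us to bound all derivatives of $R=(R_+,R_-)$ up to a given order $j\le s-1$, pointwise, by the pure time derivatives up to order $j$. The same is true with pure space derivatives. The first fact gives $K\lesssim1+\bar E^{1/2}+\Lambda\lesssim1+T\Lambda$. The second fact and the Gagliardo--Nirenberg inequality give
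\[
\Lambda\lesssim\sup_t\|R(t)\|_{C^{s-2}}\lesssim\sup_t\|R(t)\|_{H^{s-1}}^{1-\frac1{2s-2}}\|R(t)\|_{L^2}^{\frac1{2s-2}}\lesssim K^{1-\frac1{2s-2}} .
\]
Together these estimates yield $K\lesssim T^{2s-2}$.
\end{proof}

Next we show that in a weak norm $\psi$ is much smaller than~\eqref{eq:boot} suggests.

\begin{prop}\label{prop:low}
Under~\eqref{eq:boot} we have
\[
\|\psi\|_{L^2(t_0-\frac14,\,t_0+\frac14;\,\bH)}\lesssim T^2\delta^{3/2}\qquad\text{for all }t_0\in[2,t_*-2].
\]
\end{prop}

\begin{proof}
By~\eqref{eq:U}, \eqref{eq:boot} and Taylor's formula, $F:=L\psi$ satisfies $\|F(t)\|\lesssim\delta^2$ on $[0,t_*]$. We will use the Wronskian of two real functions,
\begin{equation}\label{eq:W}
\cW(v,w):=\langle\rho\dot v,w\rangle-\langle\rho\dot w,v\rangle,\qquad
\frac{d}{dt}\cW(v,w)=\langle Lv,w\rangle-\langle v,Lw\rangle .
\end{equation}

\emph{Step 1: low frequencies in time.} Let $J=(t_1-2,t_1)\subset[0,t_*]$. We claim that
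\begin{equation}\label{eq:neg}
\Big|\int_J\langle\psi,h\rangle\,dt\Big|\lesssim T^2\delta^2\|h\|_{H^M(J;\bH)}\qquad\text{for all }h\in H_0^M(J;\bH).
\end{equation}
We may assume that $h\in C_c^\infty(J;\bH)$ is real and of norm one. Let $v$ solve $Lv=h$ and vanish before $J$. Then $\cE(\partial_t^jv)\lesssim1$ on $[t_1-2,t_1+T_0]$ for $j\le M$. This follows by induction from the energy inequality for the differentiated equation. Indeed, the coefficients are controlled by~\eqref{eq:U}. The commutators with $\bA(t)$ involve only $\|\bA\partial_t^iv\|$ with $i<j$, and the equation bounds these by derivatives of $h$ and by $\|\partial_t^lv\|$ with $l\le j+1$.

Let $V$ be given by Lemma~\ref{lem:fit}.(2). By~\eqref{eq:W},
\[
\int_J\langle\psi,h\rangle\,dt=\int_J\langle F,v\rangle\,dt-\cW(\psi,v)(t_1)=-\cW(\psi,V)(t_1)+O(\delta^2).
\]
Since $\cE(\psi)(0)\lesssim\delta^2$, we also have
\[
\cW(\psi,V)(t_1)=\cW(\psi,V)(0)+\int_0^{t_1}\big(\langle F,V\rangle-\langle\psi,LV\rangle\big)\,dt=O(T^2\delta^2).
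\]
This proves~\eqref{eq:neg}.

\emph{Step 2: conservation of wave action.} Let $\chi_1\in C_c^\infty(-\frac12,\frac12)$ be real, even, and equal to $1$ near $0$. Let $\cH$ be convolution in time with the principal value of $\mathsf k(t):=-\chi_1(t)/(\pi t)$. The symbol of $\cH$ is bounded, and equals $\ii\sgn\sigma+o(1)$ as $|\sigma|\to\infty$. The quantity $\cW(\psi,\cH\psi)$ plays the role of the wave action of $\psi$. On $[1,t_*-1]$,
\[
\frac{d}{dt}\cW(\psi,\cH\psi)=\langle F,\cH\psi\rangle-\langle\psi,\cH F\rangle-\langle\psi,[L,\cH]\psi\rangle .
\]
The time integrals of the first two terms are $O(T\delta^3)$, because $\cH$ is bounded on $L^2$. The commutator is the integral operator with kernel
\[
\mathcal K(t,t')=\mathsf k(t-t')\big(\bA(t)-\bA(t')\big)-\partial_t\partial_{t'}\big\{\mathsf k(t-t')\big(\rho(t)-\rho(t')\big)\big\}.
\]
The differences cancel the singularity of $\mathsf k$. So by~\eqref{eq:U}, $\mathcal K(t,\cdot)$ is bounded in $C^M$ as a function with values in the operators from $D(\bA)$ to $\bH$. Each $\mathcal K(t,t')$ is a symmetric operator. Applying~\eqref{eq:neg} with $h(t')=\mathcal K(t,t')\psi(t)$, we get
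\[
|\langle\psi,[L,\cH]\psi\rangle(t)|\lesssim T^2\delta^2\|\bA\psi(t)\|\lesssim T^2\delta^3 .
\]
By Lemma~\ref{lem:fit}.(1), the mean of $\cW(\psi,\cH\psi)$ over $[1,2]$ is $O(\delta^4)$. We conclude that
\begin{equation}\label{eq:action}
|\cW(\psi,\cH\psi)|\lesssim T^3\delta^3\qquad\text{on }[1,t_*-1].
\end{equation}

\emph{Step 3: positivity of wave action.} Let $\chi\in C_c^\infty(t_0-\frac12,t_0+\frac12)$ be a translate of a fixed real function, with $\chi=1$ on $[t_0-\frac14,t_0+\frac14]$. Put $c:=\chi\sqrt\rho$ and $\Psi:=c\psi$. For every $w$ we have
\[
\chi^2\cW(\psi,w)=\langle\dot\Psi,cw\rangle-\langle\partial_t(cw),\Psi\rangle,
\]
since the terms containing $\dot c$ cancel. Taking $w=\cH\psi$ and integrating by parts,
\[
\int\chi^2\cW(\psi,\cH\psi)\,dt=2\int\langle\dot\Psi,\cH\Psi\rangle\,dt-2\int\langle\Psi,\partial_t[c,\cH]\psi\rangle\,dt .
\]
The operator $\partial_t[c,\cH]$ also has a kernel of class $C^M$. So the last integral is $O(T^2\delta^3)$ by~\eqref{eq:neg}. The quadratic form $\int\langle\dot\Psi,\cH\Psi\rangle\,dt$ is given by a locally bounded Fourier multiplier that behaves like $|\sigma|$ at infinity. Hence
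\[
\|\Psi\|_{L^2(\R;\bH)}^2\le\int\langle\dot\Psi,\cH\Psi\rangle\,dt+C\|\Psi\|^2_{H^{-M}(\R;\bH)}\lesssim T^3\delta^3+T^4\delta^4,
\]
where we have used~\eqref{eq:action} and~\eqref{eq:neg}. This proves the claim.
\end{proof}

We can now state our main result. By Theorem~\ref{thm:nr}, it applies to almost every choice of the edge lengths.

\begin{theo}\label{thm:main}
Let Assumptions~\ref{ass:graph} and~\ref{ass:law} hold, and let the network be non-resonant. For all integers $k\ge2$ and $A\ge1$ there are $s_0\in\N$ and $\varepsilon_0,C>0$ with the following property. If $(u_0,u_1)$ is admissible of class $C^{s_0}$ and
\[
\|u_0\|_{C^{s_0}}+\|u_1\|_{C^{s_0-1}}\le\varepsilon\le\varepsilon_0,
\]
then the solution of~\eqref{eq:edge},~\eqref{eq:vertex} with these data exists and is of class $C^{s_0}$ on $[0,\varepsilon^{-A}]$, and
\[
\|u\|_{C^k([0,\varepsilon^{-A}]\times\cG)}\le C\varepsilon .
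\]
Moreover, there is a function $U$, quasi-periodic in time, such that
\[
\|u-U\|_{C^k([0,\varepsilon^{-A}]\times\cG)}\le\varepsilon^{A+1}.
\]
\end{theo}

\begin{proof}
Choose the parameters as in~\eqref{eq:param} and~\eqref{eq:NM}, and let $s_0:=M+1$. By the local theory, Lemma~\ref{lem:fit}.(1) applies and provides $U$. On slabs $J\times\cG$ with $|J|\in\{\frac12,1\}$ we will use the inequalities
\begin{equation}\label{eq:interp}
\|\psi\|_{C^{j-2}}\lesssim\|\psi\|_{H^j}\lesssim\|\psi\|_{L^2}^{1-j/s}\|\psi\|_{H^s}^{j/s},\qquad 2\le j\le s .
\end{equation}
On $[0,T_0]$ we have $\|\psi\|_{L^2}\lesssim\delta^2$ and $\|\psi\|_{H^s}\lesssim1$. So~\eqref{eq:boot} holds with $t_*=T_0$ if $\varepsilon$ is small.

Assume now that~\eqref{eq:boot} holds for some $t_*\in[T_0,T]$. By Proposition~\ref{prop:high} and~\eqref{eq:U}, $\|\psi\|_{H^s}\lesssim T^{2s}$ on all slabs within $[0,t_*]$. Taking $j=s-1$ in~\eqref{eq:interp} gives
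\begin{equation}\label{eq:impr}
\|\psi\|_{C^{s-3}([0,t_*]\times\cG)}\lesssim T^{2s}\delta^{1/s}=T^{-2s}.
\end{equation}
Next we take $j=2$ on the slabs of Proposition~\ref{prop:low}. Since $s\ge40$, each of them contains a time at which
\[
\cE(\psi)\lesssim T^{2s+2}\delta^{7/5}.
\]
Every point of $[0,t_*]$ is within distance $3$ of such a time. Because $\|L\psi\|\lesssim\delta^2$, the energy inequality for $L$ extends this bound to all of $[0,t_*]$. Finally, $j=4$ gives
\[
\|\psi\|_{C^2([0,t_*]\times\cG)}\lesssim T^{4s+2}\delta^{5/4}=T^{4s+2-s^2}\,\delta .
\]
For small $\varepsilon$, both bounds in~\eqref{eq:boot} thus hold with an additional factor $\frac12$. Moreover $\|u\|_{C^2}\lesssim\varepsilon$, so the solution can be continued beyond $t_*$. By continuity, \eqref{eq:boot} holds with $t_*=T$. The assertions now follow from~\eqref{eq:U} and~\eqref{eq:impr}.
\end{proof}

\begin{rem}
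(1) By Assumptions~\ref{ass:law}.(2), one of the maps $u(t)\mapsto\pm u(-t)$ preserves solutions. So the same lifespan is obtained for negative times.

(2) Theorem~\ref{thm:main} does not assert global existence, and the required regularity $s_0$ grows with $A$.

(3) The positivity of the masses is used in~\eqref{eq:gain}. The weights $\varpi_\pm$ of different edges do not agree at a common vertex. With a stationary Kirchhoff condition, this mismatch would produce a flux term of top order in Proposition~\ref{prop:high}. Our proof therefore says nothing about massless junctions.
\end{rem}

\section{Qualitative properties}\label{sec:qual}

The unitary group of the linearized problem preserves the energy
\[
E_n(t):=\langle\dot u(t),\varphi_n\rangle^2+\omega_n^2\langle u(t),\varphi_n\rangle^2
\]
of each mode. The nonlinear system almost shares this property. The bound below should be compared with the total energy, which is $O(\varepsilon^2)$.

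\begin{prop}
Under the assumptions of Theorem~\ref{thm:main},
\[
\sum_{n\ge1}|E_n(t)-E_n(0)|\le C\varepsilon^{11/4}\qquad\text{for }0\le t\le\varepsilon^{-A}.
\]
\end{prop}

\begin{proof}
By~\eqref{eq:U} and~\eqref{eq:boot}, $\cE(u-U^{(1)})\lesssim\varepsilon^{7/4}$. Also $|\Omega_n-\omega_n|\lesssim\varepsilon^{7/4}$. Put $\xi_n:=0$ for $n>N$. Then the sequence $(E_n(t)^{1/2})_n$ is within $O(\varepsilon^{7/4})$ in $\ell^2$ of the sequence $(2\omega_n|\xi_n|)_n$. The latter does not depend on $t$ and has norm $O(\varepsilon)$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{rem}
Smooth solutions conserve the nonlinear energy, which is comparable to $\cE(u)^2$. On a non-resonant network there can thus be no estimate $\cE(u)(t)\le Ct^{-b}$, with $b>0$, that holds uniformly for all small solutions. This contrasts with the uniform decay of order $t^{-1}$ found in~\cite{GliLax} for spatially periodic entropy solutions.
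\end{rem}

\section{Examples}\label{sec:ex}

\subsection{A gas with a free piston}
Consider a closed tube that is divided by a frictionless piston of mass $m>0$. Its two parts contain isentropic gases with pressure laws $p_1,p_2$, where $p_i'<0$. At equilibrium the specific volumes $\bar v_i$ satisfy $p_1(\bar v_1)=p_2(\bar v_2)$. In Lagrangian mass coordinates, the displacement $u$ solves~\eqref{eq:edge} on two adjacent intervals, with
\[
f_i(y)=y,\qquad g_i(y)=p_i(\bar v_i)-p_i(\bar v_i+y).
\]
The outer endpoints are clamped, and~\eqref{eq:vertex} is Newton's law $m\ddot u=p_1-p_2$ for the piston. The lengths $\ell_1,\ell_2$ are the masses of the two gases. By Theorems~\ref{thm:nr} and~\ref{thm:main}, for every $m>0$ and almost all $(\ell_1,\ell_2)$, no shock forms from small smooth data before time $\varepsilon^{-A}$. The same holds for any number of pistons.

This example also shows that our hypotheses are needed. Take twice the same gas, with $p''\neq0$. If $m=0$, the system is a single column of gas between two walls. If $m>0$ but $\ell_1=\ell_2$, mirror symmetric data leave the piston at rest, and each half is again such a column. In both cases, suitable fixed smooth profiles multiplied by $\varepsilon$ break down at a time of order $\varepsilon^{-1}$, by~\cite{Lax,KlaMaj}.

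\subsection{Networks of nonlinear strings}
Let $f_\me(y)=d_\me y$, where $d_\me>0$ is the density of the string $\me$, and let $g_\me$ be any smooth stress--strain law with $g_\me(0)=0<g_\me'(0)$. Then~\eqref{eq:edge},~\eqref{eq:vertex} is the quasilinear version of the strings joined by point masses that are studied in~\cite{HanZua,KMN2}. Our results apply to every graph as in Assumptions~\ref{ass:graph}, whatever the number of its cycles. The smallest instance is one string, clamped at one end and carrying a mass at the other.

\subsection{Nonlinear telegrapher's equations}
Suppose that the line $\me$ has inductance $\mathsf L_\me>0$, and that its charge density is an increasing function $f_\me$ of the voltage $\mathsf U_\me$, with $f_\me(0)=0<f_\me'(0)$. Voltage and current then satisfy
\[
\partial_tf_\me(\mathsf U_\me)+\mathsf I_\me'=0,\qquad \mathsf L_\me\dot{\mathsf I}_\me+\mathsf U_\me'=0 .
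\]
Let the voltage be continuous, let the vertices in $\mV_0$ be grounded, and let each $\mv\in\mV_d$ have a capacitance $m_\mv>0$. Kirchhoff's law then takes the dynamic form $m_\mv\dot{\mathsf U}(\mv)=\sum_\me\iota_{\mv\me}\mathsf I_\me(\mv)$.

The system is unchanged if we subtract a stationary current, that is, an edgewise constant current which is conserved at the vertices in $\mV_d$. After subtracting a suitable one, we can write $\mathsf U=\dot u$ and $\mathsf I_\me=-u_\me'/\mathsf L_\me$, with $u$ continuous and zero on $\mV_0$. We arrive at~\eqref{eq:edge},~\eqref{eq:vertex} with the odd functions $g_\me(y)=y/\mathsf L_\me$. Hence, for almost all lengths, arbitrarily small junction capacitances postpone the formation of electromagnetic shocks from small smooth data beyond every power of $\varepsilon^{-1}$.

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971), 252--268.

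\bibitem{BBM} P.~Baldi, M.~Berti, and R.~Montalto. KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation. \emph{Math. Ann.} 359 (2014), 471--536.

\bibitem{Bam} D.~Bambusi. Birkhoff normal form for some nonlinear PDEs. \emph{Comm. Math. Phys.} 234 (2003), 253--285.

\bibitem{BBGI} D.~Bambusi, J.~Bernier, B.~Gr\'ebert, and R.~Imekraz. Almost global existence for Hamiltonian PDEs on compact manifolds. arXiv:2502.17969.

\bibitem{BamGre} D.~Bambusi and B.~Gr\'ebert. Birkhoff normal form for partial differential equations with tame modulus. \emph{Duke Math. J.} 135 (2006), 507--567.

\bibitem{BerDel} M.~Berti and J.-M.~Delort. \emph{Almost Global Solutions of Capillary-Gravity Water Waves Equations on the Circle}. Springer, 2018.

\bibitem{Bou96} J.~Bourgain. Construction of approximative and almost periodic solutions of perturbed linear Schr\"odinger and wave equations. \emph{Geom. Funct. Anal.} 6 (1996), 201--230.

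\bibitem{Bou99} J.~Bourgain. On growth of Sobolev norms in linear Schr\"odinger equations with smooth time dependent potential. \emph{J. Anal. Math.} 77 (1999), 315--348.

\bibitem{CCW} A.~Carbery, M.~Christ, and J.~Wright. Multidimensional van der Corput and sublevel set estimates. \emph{J. Amer. Math. Soc.} 12 (1999), 981--1015.

\bibitem{Del} J.-M.~Delort. A quasi-linear Birkhoff normal forms method. Application to the quasi-linear Klein--Gordon equation on $\mathbb S^1$. \emph{Ast\'erisque} 341 (2012).

\bibitem{GliLax} J.~Glimm and P.~D.~Lax. Decay of solutions of systems of nonlinear hyperbolic conservation laws. \emph{Mem. Amer. Math. Soc.} 101 (1970).

\bibitem{HanZua} S.~Hansen and E.~Zuazua. Exact controllability and stabilization of a vibrating string with an interior point mass. \emph{SIAM J. Control Optim.} 33 (1995), 1357--1391.

\bibitem{Hor} L.~H\"ormander. On the division of distributions by polynomials. \emph{Ark. Mat.} 3 (1958), 555--568.

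\bibitem{IguLan} T.~Iguchi and D.~Lannes. Hyperbolic free boundary problems and applications to wave-structure interactions. \emph{Indiana Univ. Math. J.} 70 (2021), 353--464.

\bibitem{KlaMaj} S.~Klainerman and A.~Majda. Formation of singularities for wave equations including the nonlinear vibrating string. \emph{Comm. Pure Appl. Math.} 33 (1980), 241--263.

\bibitem{KMN1} M.~Kramar Fijav\v{z}, D.~Mugnolo, and S.~Nicaise. Linear hyperbolic systems on networks: well-posedness and qualitative properties. arXiv:2003.08281.

\bibitem{KMN2} M.~Kramar Fijav\v{z}, D.~Mugnolo, and S.~Nicaise. Dynamic transmission conditions for linear hyperbolic systems on networks. arXiv:2007.08298.

\bibitem{KurSar} P.~Kurasov and P.~Sarnak. Stable polynomials and crystalline measures. \emph{J. Math. Phys.} 61 (2020), 083501.

\bibitem{Lax} P.~D.~Lax. Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.} 5 (1964), 611--613.

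\bibitem{LevYon} R.~J.~LeVeque and D.~H.~Yong. Solitary waves in layered nonlinear media. \emph{SIAM J. Appl. Math.} 63 (2003), 1539--1560.

\bibitem{LiYu} T.-T.~Li and W.-C.~Yu. \emph{Boundary Value Problems for Quasilinear Hyperbolic Systems}. Duke University Mathematics Series V, 1985.

\bibitem{Liu} T.-P.~Liu. The free piston problem for gas dynamics. \emph{J. Differential Equations} 30 (1978), 175--191.

\bibitem{TemYou} B.~Temple and R.~Young. The nonlinear theory of sound. arXiv:2305.15623.

\bibitem{WLL} Y.~Wang, G.~Leugering, and T.~Li. Exact boundary controllability for 1-D quasilinear wave equations with dynamical boundary conditions. \emph{Math. Methods Appl. Sci.} 40 (2017), 3808--3820.

\bibitem{YomCom} Y.~Yomdin and G.~Comte. \emph{Tame Geometry with Application in Smooth Analysis}. Lecture Notes in Mathematics 1834, Springer, 2004.

\end{thebibliography}

\end{document}
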